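\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Transferring strategies between biased Maker-Breaker games and random boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gnp}{\mathbb{G}}
\newcommand{\Bin}{\textup{Bin}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\aas}{a.a.s.\ }

\begin{document}
\maketitle

\begin{abstract}
We prove a transference theorem for arbitrary Maker-Breaker games. If Breaker wins the $(1:b)$ game on a board of size $N$, then with high probability he wins on a $p$-random sub-board with bias $(1+\eps)pb+O(\eps^{-2}\ln^2N)$. Equivalently, every win of Maker on a random sub-board against a bias $\omega(\ln^2N)$ lifts to the whole board, with the bias multiplied by $(1-o(1))/p$. The same holds for any $p$-spread random sub-board. This establishes the upper bound in the scaling law of Stojakovi\'c and Szab\'o for all games, with the optimal constant. It also implies that every game with bias $\omega(\ln^2 N)$ has a sharp threshold on random boards. The lower bound in the law turns out to be false in general: we construct a monotone graph property which Maker achieves on $K_n$ against bias $n^{1/5}$, although Breaker wins even the unbiased game once a random $o(1)$-fraction of the edges is removed.
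\end{abstract}

\section{Introduction}

A Maker-Breaker game is given by a finite set $X$, the \emph{board}, and a family $\mc F$ of non-empty subsets of $X$, the \emph{winning sets}. In each round of the $(1:b)$ game, Breaker claims at most $b$ free elements and then Maker claims one. Play stops when no free element is left, and Maker wins if she owns a whole winning set. The game can also be played on a sub-board $Y\subseteq X$, with the winning sets that lie inside $Y$. The \emph{critical bias} $b^*(Y)$ is the largest positive integer $b$ for which Maker has a winning strategy on $Y$, and it is $0$ if there is no such $b$.

In the best known examples, $X$ is the edge set of $K_n$ and Maker wants her graph to have a monotone increasing property $\mc P$. Chv\'atal and Erd\H{o}s \cite{CE} began the study of such biased games. The critical bias is $(1+o(1))n/\ln n$ for connectivity \cite{GS} and for Hamiltonicity \cite{Kri}. For the \emph{$H$-game}, in which Maker needs a copy of a fixed graph $H$ containing a cycle, Bednarska and \L uczak \cite{BL} showed that it is $\Theta(n^{1/m(H)})$, where
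\[
 m(H)=\max\left\{\frac{e(H')-1}{v(H')-2}: H'\subseteq H,\ v(H')\ge 3\right\}.
\]

These results suggest that playing against bias $b$ resembles living in a random graph of density about $1/b$. This heuristic is called the \emph{Erd\H{o}s paradigm}. Ferber, Krivelevich and Naves \cite{FKN} turned it into a general tool. Call $\mc P$ \emph{$(G,p,\eps)$-resilient} if a $p$-random subgraph of $G$ \aas keeps $\mc P$ whenever less than an $\eps$-fraction of the edges at each vertex is deleted.

\begin{theorem}[Theorem 1.5 in \cite{FKN}]\label{thm:FKN}
Fix $0<\eps\le 1/100$. Let $0<p=p(n)<1$, let $G=G_n$ be an $n$-vertex graph with $\delta(G)\ge 10\ln n/(\eps p)$, and let $\mc P$ be monotone increasing and $(G,p,\eps)$-resilient. Then for large $n$, Maker can achieve $\mc P$ on $E(G)$ against bias $\lfloor \eps/(20p)\rfloor$.
\end{theorem}

In the proof, Maker generates a random graph as she plays and takes most of its edges at every vertex. Allen, B\"ottcher, Kohayakawa, Naves and Person \cite{ABKNP} showed that she can also take most of its edges inside every neighborhood. Each of these theorems lets Maker carry out one particular plan on the random graph. One would like her to be able to carry out any plan.

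The same issue arises for games on random boards, which were introduced by Stojakovi\'c and Szab\'o \cite{SS}. Let $X_p$ contain each element of $X$ independently with probability $p$. Raising the bias and thinning the board are two ways of helping Breaker, and the aim of \cite{SS} was to compare them. The expected answer is the \emph{scaling law}
\begin{equation}\label{eq:law}
 b^*(X_p)=\Theta\big(p\cdot b^*(X)\big)\quad\text{a.a.s.}
\end{equation}
Stojakovi\'c and Szab\'o proved \eqref{eq:law} for the connectivity and perfect matching games when $pb^*(X)$ exceeds a large constant, and for clique games when it exceeds a power of $\ln n$. They raised the problem of deciding which games obey it. Some lower bound on $pb^*(X)$ is needed: they showed that Maker wins the unbiased triangle game as soon as $p=\omega(n^{-5/9})$. Ferber, Glebov, Krivelevich and Naor \cite{FGKN} later proved the sharp form $b^*(X_p)=(1+o(1))pb^*(X)$ for Hamiltonicity, perfect matchings and vertex connectivity. To our knowledge, every known upper bound of the form \eqref{eq:law} was obtained by adapting Breaker's strategy for the game at hand.

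Our main result gives this upper bound for all games at once. It needs only the following weak form of randomness, familiar from the theory of thresholds \cite{Tal,FKNP}.

\begin{definition}
A random set $R\subseteq X$ is \emph{$q$-spread} if $\Prob[S\subseteq R]\le q^{|S|}$ for every $S\subseteq X$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $N\ge16$ and $b\ge1$ be integers, and let $0<\eps,q\le1$. Suppose that
\begin{enumerate}[$(i)$]
\item $\mc F$ is any family of winning sets on a board $X$ with $|X|\le N$,
\item $R$ is a $q$-spread random subset of $X$, and
\item $k=\left\lfloor(1+\eps)qb+300\,\eps^{-2}\ln^2N\right\rfloor$.
\end{enumerate}
If Breaker wins the $(1:b)$ game on $X$, then with probability at least $1-N^{-3}$ he wins the $(1:k)$ game on $R$. Equivalently, if Maker wins the $(1:k)$ game on $R$ with probability greater than $N^{-3}$, then she wins the $(1:b)$ game on $X$.
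\end{theorem}

In particular, any strategy with which Maker beats a bias $k=\omega(\ln^2n)$ on $\gnp(n,p)$ shows that she beats the bias $(1-o(1))k/p$ on $K_n$. The strategy may be arbitrary, and it may use full knowledge of the random graph from the first move on.

This last freedom is what makes the theorem non-trivial. Suppose that Maker picks $X_p$ in secret and plays her strategy for it on the whole board. If Breaker knew nothing about $X_p$, then only about $pb$ of his $b$ elements would hit it in each round. However, each of Maker's moves can reveal $\log_2N$ bits about $X_p$. Breaker can collect this information for a long time and then use all of it in a single round. Counting therefore controls his total number of hits, but not the number in each round.

\begin{remark}
The factor $1+\eps$ is best possible by \cite{FGKN}. An additive term of order at least $\ln N/\ln\ln N$ is necessary (Remark~\ref{rem:additive}). For the stronger statement that we actually prove, in which Breaker copies a prescribed strategy, the order $\ln^2N$ is optimal (Proposition~\ref{prop:tight}). Theorem~\ref{thm:main} does not contain Theorem~\ref{thm:FKN}, where Maker takes nearly all of the random graph. The triangle game shows that arbitrary strategies cannot be lifted in that range.
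\end{remark}

Our first application is that $b^*(X_p)/p$ is asymptotically non-decreasing in $p$.

\begin{corollary}\label{cor:monotone}
Let $|X|=N\ge16$, let $0<\eps\le1$, and let $0<p\le p'\le1$. Couple $X_p\subseteq X_{p'}$ in the usual way. Then with probability at least $1-N^{-3}$,
\[
 b^*(X_p)\le(1+\eps)\frac{p}{p'}\,b^*(X_{p'})+301\,\eps^{-2}\ln^2N .
\]
In particular, $b^*(X_p)\le(1+o(1))\,pb^*(X)$ \aas whenever $pb^*(X)=\omega(\ln^2N)$.
\end{corollary}

Thus, if a game obeys \eqref{eq:law} or its sharp form at one value of $p$ with $pb^*(X)=\omega(\ln^2N)$, then it does so at all larger values.

As a second application, we show that all sufficiently biased games have sharp thresholds. No symmetry or other structure is assumed.

\begin{theorem}\label{thm:sharp}
For every $0<\eps<1$ there is a constant $C$ such that the following holds for every game on a board of size $N\ge16$, every integer $k\ge C\ln^2N$ and every $0<p\le1/(1+\eps)$. If Maker wins the $(1:k)$ game on $X_p$ with probability at least $\eps$, then she wins it on $X_{(1+\eps)p}$ with probability at least $1-\eps$.
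\end{theorem}

One might expect the lower bound in \eqref{eq:law} to be universal as well. It is not, even for graph properties and even when $p$ tends to $1$.

\begin{theorem}\label{thm:counter}
There is a monotone increasing graph property $\mc P$ such that, for large $n$, Maker can achieve $\mc P$ on $E(K_n)$ against bias $\lfloor n^{1/5}\rfloor$, whereas for every $p\le1-n^{-1/50}$ Breaker \aas wins the $(1:1)$ game on $\gnp(n,p)$.
\end{theorem}

The lower bound does hold when Maker's win is robust enough. In the \emph{budget game} of L\"uderssen, Nie{\ss}en and Rathke \cite{LNR}, Breaker may save up moves. With our order of play, the only restriction on him is that he owns at most $bt$ elements after his $t$th move.

\begin{theorem}\label{thm:budget}
Let $|X|=N\ge2$, let $0<\eps<1$, and suppose that $pb\ge10\eps^{-2}\ln N$. If Maker wins the budget game on $X$ with bias $b$, then $b^*(X_p)\ge\lfloor(1-\eps)pb\rfloor$ with probability at least $1-N^{-3}$.
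\end{theorem}

We do not obtain a full description of the games that satisfy the lower bound. For concrete games, the theorems above carry known bounds from $K_n$ to $\gnp(n,p)$ without any new analysis. Here are three examples.

\begin{corollary}\label{cor:games}
The following statements hold \aas for games played on $\gnp(n,p)$.
\begin{enumerate}[$(i)$]
\item If $p=\omega(n^{-1/2}\ln^2n)$, then the critical bias of the triangle game lies between $(\sqrt2-o(1))p\sqrt n$ and $(\sqrt{8/3}+o(1))p\sqrt n$.
\item If $H$ is a fixed graph containing a cycle and $p\ge n^{-1/m(H)}\ln^2n$, then the critical bias of the $H$-game is $\Theta(pn^{1/m(H)})$.
\item If $r\ge4$ is fixed, $r$ divides $n$ and $p\ge n^{-2/(r+2)}\ln^2n$, then the critical bias of the $K_r$-factor game is $O(pn^{2/(r+2)})$.
\end{enumerate}
\end{corollary}

Part $(ii)$ is included for illustration. For $H=K_r$ it was proved in \cite{SS} with $\ln^{6r+12}n$ in place of $\ln^2n$. We also mention that Nenadov \cite{Nen} recently proved a lower bound on the critical bias of an arbitrary Picker-Chooser game in terms of the threshold of its family of winning sets. The triangle game rules out such a bound for Maker-Breaker games.

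Section~\ref{sec:aux} collects some tools, and Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:counter} and~\ref{thm:budget} are proved in Section~\ref{sec:reverse}, and the applications are derived in Section~\ref{sec:apps}.

\subsection{Notation}
We identify a graph with its edge set and write $\gnp(n,p)$ for the binomial random graph. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as the board grows. Strategies are deterministic. Since the games are finite, one of the two players always has a winning strategy. In particular, Breaker wins on $Y$ with bias $b^*(Y)+1$.

\section{Auxiliary results}\label{sec:aux}

\subsection{Probabilistic bounds}

We use Chernoff's inequality in the following form (see, e.g., \cite{AS}).

\begin{lemma}\label{lem:chernoff}
If $\xi$ is binomial with mean $\mu$ and $0<\eps<1$, then $\Prob[\xi\le(1-\eps)\mu]\le e^{-\eps^2\mu/2}$.
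\end{lemma}

For $f:2^X\to\mathbb R$ and $x\in X$, write $D_xf(Y)=f(Y\cup\{x\})-f(Y\setminus\{x\})$.

\begin{lemma}\label{lem:variance}
Suppose that $0\le D_xf\le1$ for all $x\in X$, and let $\varphi(u)=\E f(X_u)$. Then $\Var f(X_u)\le u\varphi'(u)$ for all $0<u<1$.
\end{lemma}

\begin{proof}
The Poincar\'e inequality gives $\Var f(X_u)\le u(1-u)\sum_x\E(D_xf(X_u))^2$, and the Margulis--Russo formula gives $\varphi'(u)=\sum_x\E D_xf(X_u)$; see \cite[Chapter 8]{OD}. It remains to note that $(D_xf)^2\le D_xf$.
\end{proof}

\subsection{A box game with a growing list}

For Theorem~\ref{thm:counter} we need a variant of Beck's criterion \cite{Beck}, in which the sets that Maker has to hit are announced during the game. Its proof is the usual potential argument and is given in the Appendix.

\begin{lemma}\label{lem:list}
Consider a $(1:b)$ game in which, just before each of Maker's moves, some sets of size $L$ may be added to a list. Suppose that at most $\ell$ sets are added in total, and that Breaker owns at most $L/2+b$ elements of each set when it is added. If $L>2b\log_2(2\ell)$, then Maker can claim an element of every listed set.
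\end{lemma}

\section{Proof of the main result}\label{sec:main}

Let $\tau$ be a strategy of Breaker on $X$ with bias $b$. A \emph{history} is a sequence $h=(x_1,\dots,x_t)$, with $t\ge0$, of moves that Maker can legally make against $\tau$. Let $B(h)$ be the set that $\tau$ claims in reply to $h$, so that $|B(h)|\le b$. The histories form a finite tree, rooted at the empty sequence, in which the children of $h$ are the histories of the form $(h,x)$.

We say that Breaker \emph{follows $\tau$ on $R$} if, after each of his moves in a game on $R$, he owns all of $B(h)\cap R$, where $h$ is the sequence of Maker's moves so far. As long as he does so, Maker's next element avoids all the sets claimed by $\tau$, and hence her sequence of moves remains a history. If $\tau$ is a winning strategy, then no history contains a winning set. Theorem~\ref{thm:main} is therefore a consequence of the next statement, which does not mention winning sets at all.

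\begin{theorem}\label{thm:follow}
Let $N,b,\eps,q,X,R$ and $k$ be as in Theorem~\ref{thm:main}, and let $\tau$ be any strategy of Breaker on $X$ with bias $b$. With probability at least $1-N^{-3}$, Breaker can follow $\tau$ on $R$ with bias $k$.
\end{theorem}

The tree may have exponentially many nodes, and some of the sets $B(h)$ may lie entirely inside $R$. Breaker must use his spare elements to thin out such sets before Maker reaches them. To decide where, he attaches to each node a test which detects future trouble and which $R$ is unlikely to fail. Going back one round multiplies the failure probability by up to $N$, since Maker has up to $N$ moves. The key step regains this factor. If a set fails a test, then either a few deletions repair it, or it fails for two almost disjoint reasons, which is far less likely.

Several ingredients have precedents. Our tests are a soft version of the fractional covers of \cite{Tal,FKNP}. Deleting a few elements to make an upper-tail event less likely is the idea behind the deletion method of R\"odl and Ruci\'nski \cite{RR}. Claiming a heavy element is the rule of Erd\H{o}s and Selfridge \cite{ES}. The task of following $\tau$ resembles the prefetching game of Fomin et al.\ \cite{FGJMN}.

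\begin{proof}[Proof of Theorem~\ref{thm:follow}]
No move has more than $N$ elements, so we may assume that $b\le N$. Put
\[
 \theta=\frac\eps2,\qquad \gamma=\frac{\theta}{8\log_2(2N)},\qquad
 a(s)=1-\theta+4\gamma\log_2s\quad(1\le s\le2N).
\]
The function $a$ is increasing, and
\begin{equation}\label{eq:a}
 \tfrac12\le1-\theta\le a(s)\le1-\tfrac\theta2,\qquad a(2s)=a(s)+4\gamma .
\end{equation}

A pair $(U,s)$ is \emph{admissible} if $U\subseteq X$ and $s$ is an integer with $\max\{1,q|U|\}\le s\le2N$. For such a pair and for $Z\subseteq X$, let
\[
 e_{U,s}(Z)=\exp\Big(\theta\big(a(s)\,|U\cap Z|-s\big)\Big).
\]
A \emph{test} is a formal sum $g=\sum w(U,s)\,e_{U,s}$ over admissible pairs, with weights $w(U,s)\ge0$. Its \emph{mass} is $\|g\|=\sum w(U,s)$. We also regard $g$ as a function of $Z$. This function is non-negative and increasing.

\begin{claim}\label{cl:mean}
Every test $g$ satisfies $\E g(R)\le\|g\|$.
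\end{claim}

\begin{proof}
By \eqref{eq:a} we have $\theta a(s)\le\theta-\theta^2/2\le\ln(1+\theta)$. Since $R$ is $q$-spread,
\[
 \E e^{\theta a(s)|U\cap R|}\le\E(1+\theta)^{|U\cap R|}
 =\sum_{S\subseteq U}\theta^{|S|}\,\Prob[S\subseteq R]\le(1+\theta q)^{|U|}\le e^{\theta s}.
\]
Hence $\E e_{U,s}(R)\le1$ for every admissible pair.
\end{proof}

Define the \emph{square} of a test $g$ by
\[
 g^\Box=\sum w(U,s)\,w(U',s')\,e_{U\cup U',\,s+s'},
\]
where the sum runs over all admissible $(U,s)$ and $(U',s')$ with $s+s'\le2N$. Each pair $(U\cup U',s+s')$ here is admissible. So $g^\Box$ is a test, and $\|g^\Box\|\le\|g\|^2$.

\begin{claim}\label{cl:dichotomy}
Suppose that $\|g\|\le1/2$, $g(Z)\ge1$ and $g^\Box(Z)<1/4$. Then some $z\in Z$ satisfies $g(Z\setminus\{z\})\le(1-\theta\gamma/3)\,g(Z)$.
\end{claim}

\begin{proof}
Choose $(U,s)$ at random with probability $w(U,s)e_{U,s}(Z)/g(Z)$. Removing $z$ from $Z$ multiplies each term with $z\in U$ by $e^{-\theta a(s)}\le e^{-\theta/2}\le1-\theta/3$. It therefore suffices to find $z\in Z$ with $\Prob[z\in U]\ge\gamma$. Suppose that there is none.

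Let $(U',s')$ be an independent copy of $(U,s)$, and write
\[
 r=|U\cap Z|,\qquad r'=|U'\cap Z|,\qquad j=|U\cap U'\cap Z| .
\]
Given $(U,s)$, the expectation of $j$ is at most $\gamma r$. By Markov's inequality, $\Prob[j>4\gamma r]\le1/4$, and likewise $\Prob[j>4\gamma r']\le1/4$. Call an outcome \emph{good} if $j\le4\gamma\min\{r,r'\}$. Good outcomes have probability at least $1/2$, that is,
\begin{equation}\label{eq:good}
 \sum_{\text{good}}w(U,s)\,w(U',s')\,e_{U,s}(Z)\,e_{U',s'}(Z)\ge\tfrac12g(Z)^2\ge\tfrac12 .
\end{equation}

Consider a good outcome with $s+s'\le2N$, and assume by symmetry that $s\le s'$. By \eqref{eq:a}, the number $a(s+s')$ is at least $a(s)+4\gamma$, at least $a(s')$, and at most $1$. Hence
\[
 a(s+s')(r+r'-j)\ge(a(s)+4\gamma)r+a(s')r'-j\ge a(s)r+a(s')r' .
\]
This says that $e_{U\cup U',s+s'}(Z)\ge e_{U,s}(Z)e_{U',s'}(Z)$. So these outcomes contribute at most $g^\Box(Z)$ to the left side of \eqref{eq:good}.

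If instead $s+s'>2N$, then $e_{U,s}(Z)e_{U',s'}(Z)\le1$, because $r+r'\le2N$. These outcomes contribute at most $\|g\|^2$. Altogether, the left side of \eqref{eq:good} is at most $g^\Box(Z)+\|g\|^2<1/2$, a contradiction.
\end{proof}

For a test $g$, set
\[
 g^+=\frac{g}{4N}+4g^\Box,\qquad\text{and let}\qquad k_1=\left\lceil\frac{3\ln(4N)}{\theta\gamma}\right\rceil .
\]

\begin{claim}\label{cl:boost}
Suppose that $\|g\|\le N^{-2}$. Then $\|g^+\|\le N^{-3}/2$. Moreover, if $g^+(Z)<1$, then there is $D\subseteq Z$ with $|D|\le k_1$ and $g(Z\setminus D)<1$.
\end{claim}

\begin{proof}
As $N\ge16$, we have $\|g^+\|\le N^{-3}/4+4N^{-4}\le N^{-3}/2$. If $g^+(Z)<1$, then $g(Z)<4N$, and $g^\Box$ is less than $1/4$ on every subset of $Z$. While the value of $g$ is at least $1$, remove an element given by Claim~\ref{cl:dichotomy}. After $k_1$ removals the value would be less than $4Ne^{-k_1\theta\gamma/3}\le1$. So the process stops after at most $k_1$ steps.
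\end{proof}

We now attach a test $g_h$ to each history $h$, working from the leaves towards the root. Let $s_0=\lceil qb\rceil$, so that every pair $(B(h),s_0)$ is admissible. Define
\[
 G_h=\sum_{h'\text{ a child of }h}g_{h'},\qquad
 g_h=G_h^++\frac1{2N^3}\,e_{B(h),s_0},
\]
where $G_h=0$ if $h$ is a leaf. If all children of $h$ have tests of mass at most $N^{-3}$, then $\|G_h\|\le N^{-2}$, and Claim~\ref{cl:boost} gives $\|g_h\|\le N^{-3}$. By induction, both bounds hold for every $h$.

The tests depend on $\tau$ but not on the outcome of $R$. By Claim~\ref{cl:mean} and Markov's inequality, the test at the root satisfies $g_\emptyset(R)<1$ with probability at least $1-N^{-3}$. Fix such an $R$.

\medskip
\noindent\textbf{Breaker's strategy:} Before each of his moves, let $h$ be the sequence of Maker's moves, and let $Z$ be the set of free elements of $R$. Breaker maintains the condition
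\begin{equation}\label{eq:invariant}
 g_h(Z)<1 ,
\end{equation}
which holds at the start. He claims
\begin{enumerate}[$(a)$]
\item all elements of $B(h)\cap Z$, and
\item a set $D\subseteq Z$ with $|D|\le k_1$ and $G_h(Z\setminus D)<1$.
\end{enumerate}
\medskip

The set $D$ exists by Claim~\ref{cl:boost}, because $G_h^+(Z)\le g_h(Z)<1$. Maker owns no element of $B(h)$, so after $(a)$ Breaker owns all of $B(h)\cap R$. If Maker now claims $x$, then $h'=(h,x)$ is a child of $h$, and the new set $Z'$ of free elements lies in $Z\setminus D$. Hence $g_{h'}(Z')\le G_h(Z\setminus D)<1$, and \eqref{eq:invariant} is maintained. Thus Breaker follows $\tau$.

It remains to count his elements. By \eqref{eq:invariant} we have $e_{B(h),s_0}(Z)<2N^3$. Using $1/(1-\theta)\le1+\eps$ and $N\ge16$, we get
\[
 |B(h)\cap Z|<\frac{s_0+\theta^{-1}\ln(2N^3)}{1-\theta}\le(1+\eps)qb+2+13\eps^{-1}\ln N .
\]
Also,
\[
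 k_1\le1+96\,\eps^{-2}\ln(4N)\log_2(2N)\le1+260\,\eps^{-2}\ln^2N .
\]
The sum of these two bounds is less than $(1+\eps)qb+300\eps^{-2}\ln^2N$. So Breaker claims at most $k$ elements in each round. This proves Theorem~\ref{thm:follow}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:additive}
Let $X$ consist of $n$ disjoint boxes of size $n$, and suppose that Maker needs two elements of one box. Take $p=1/n$, so that $pb^*(X)\le1$. With $j=\lfloor\ln n/(3\ln\ln n)\rfloor$, each box keeps at least $j$ elements in $X_p$ with probability at least $j^{-j}/4\ge n^{-1/3}/4$. So \aas more than $j$ boxes do, and then Maker wins in two moves against bias $j-2$. Hence the additive term in Theorem~\ref{thm:main} cannot be $o(\ln N/\ln\ln N)$.
\end{remark}

\section{The reverse inequality}\label{sec:reverse}

We first construct the counterexample. Maker will have to meet a huge number of demands. Each demand can be met either by hitting a box or by winning a game that Breaker can defend by pairing. On $K_n$, Breaker can defend only a small portion of these games, and Maker has time to hit the corresponding boxes. On a random graph, one of the boxes is missing altogether, and Breaker needs to defend only one game.

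\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $n$ be large, let $X=E(K_n)$ and $N=\binom n2$, and set
\[
 b=\lfloor n^{1/5}\rfloor,\quad L=2\lceil n^{5/4}\rceil,\quad m=\lceil n^{17/10}\rceil,\quad
 \eta=n^{-1/50},\quad K=\lceil N(3/\eta)^L\rceil .
\]
Since $L=\omega(n\ln n)$, we have $K\cdot n!\le n^{L/40}$. A \emph{pairing} is a family of $\lfloor N/2\rfloor$ disjoint two-element subsets of $X$. A permutation $\pi$ of the vertices acts on sets of edges and on pairings.

\begin{claim}\label{cl:system}
There are $L$-element sets $S_1,\dots,S_K\subseteq X$ and pairings $\Pi_1,\dots,\Pi_K$ with the following properties.
\begin{enumerate}[$(a)$]
\item Every $W\subseteq X$ with $|W|\ge\eta N/2$ contains some $S_i$.
\item For every $D\subseteq X$ with $|D|\le bm$, fewer than $N$ indices $i$ admit a permutation $\pi$ with $|\pi S_i\cap D|\ge L/2$.
\item For every $M\subseteq X$ with $|M|=m$, fewer than $N$ indices $i$ admit a permutation $\pi$ such that $M$ contains no pair of $\pi\Pi_i$.
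\end{enumerate}
\end{claim}

\begin{proof}
Choose all the sets and pairings uniformly and independently. For a fixed $W$ as in $(a)$, we have $\Prob[S_i\subseteq W]\ge((|W|-L)/N)^L\ge(\eta/3)^L$. So $(a)$ fails with probability at most $2^Ne^{-N}$.

For fixed $D$, $i$ and $\pi$ as in $(b)$,
\[
 \Prob\big[|\pi S_i\cap D|\ge L/2\big]\le2^L(bm/N)^{L/2}\le(4n^{-1/20})^L .
\]
For fixed $M$, $i$ and $\pi$ as in $(c)$, reveal the partners in $\pi\Pi_i$ of $\lfloor m/4\rfloor$ elements of $M$, one at a time. If no pair inside $M$ has appeared so far, then the next partner lies in $M$ with probability at least $m/(2N)$. Hence $M$ contains no pair with probability at most $e^{-m^2/(9N)}$, and here $m^2/N\ge n^{7/5}=\omega(L\ln n)$.

In both cases, a union bound over $\pi$ shows that a given index admits such a permutation with probability at most $1/(4K)$. The indices are independent, so the probability that $N$ of them do is at most $\binom KN(4K)^{-N}\le4^{-N}$. There are at most $2^N$ choices of $D$ or $M$. Thus each of $(b)$ and $(c)$ fails with probability at most $2^{-N}$.
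\end{proof}

Say that a graph $M$ on $n$ vertices has the property $\mc P$ if, for every $i\le K$ and every permutation $\pi$, it contains an edge of $\pi S_i$ or both edges of a pair of $\pi\Pi_i$. This property is monotone increasing and invariant under isomorphism.

If $p\le1-\eta$, then $\gnp(n,p)$ \aas misses at least $\eta N/2$ edges. By $(a)$, it is then disjoint from some $S_i$. Whenever Maker claims one edge of a pair of $\Pi_i$, Breaker claims the other, if it is on the board and free. This wins the $(1:1)$ game.

On $K_n$, Maker plays the strategy of Lemma~\ref{lem:list} and builds her list in two stages. The board lasts long enough for both stages, since $(b+1)(m+1)<N$.

\textbf{Stage 1:} Before each of her first $m$ moves, she lists every unlisted set $\pi S_i$ in which Breaker owns at least $L/2$ edges. Breaker claims at most $bm$ edges in this period, so by $(b)$ at most $N\cdot n!$ sets are listed.

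\textbf{Stage 2:} Before her move number $m+1$, she lists every unlisted set $\pi S_i$ for which her $m$ edges contain no pair of $\pi\Pi_i$. By $(c)$, this adds at most $N\cdot n!$ sets. She adds nothing afterwards.

A newly listed set contained fewer than $L/2$ of Breaker's edges before his last move, so it contains at most $L/2+b$ of them now. Moreover, $L/(2b)\ge n^{21/20}>\log_2(4N\cdot n!)$. By Lemma~\ref{lem:list} with $\ell=2N\cdot n!$, Maker claims an edge of every listed set. Her final graph therefore has $\mc P$.
\end{proof}

Next we prove Theorem~\ref{thm:budget}. Here counting is enough, because only Breaker's total matters. As in \cite{BL,FKN}, Maker skips the elements that she cannot take.

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Let $\sigma$ be a winning strategy of Maker in the budget game on $X$ with bias $b$, and let $k=\lfloor(1-\eps)pb\rfloor$. We may assume that $k\ge1$. While playing the $(1:k)$ game on $X_p$, Maker runs an imaginary budget game on $X$ in which she owns the same elements.

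In round $t$, she first imagines that Breaker has claimed nothing new, and asks $\sigma$ for a move. If the suggested element is a free element of $X_p$, she claims it in both games. Otherwise she \emph{rejects} it: she adds it to Breaker's imaginary $t$th move and asks $\sigma$ again.

The imaginary play is legal as long as at most $bt$ elements have been rejected by round $t$. Since $\sigma$ is winning, Maker wins the real game unless, in some round $t$, the total number of rejected elements reaches $bt+1$. Consider the first such round, and let $D$ be the set of these $bt+1$ elements.

The set $D$ is determined by $\sigma$ and by Maker's moves $x_1,\dots,x_{t-1}$. Indeed, in round $i<t$ she rejects the successive suggestions until $x_i$ appears, and in round $t$ she rejects all of them. So for each $t$ there are at most $N^{t-1}$ candidates for $D$, and they do not depend on $X_p$. Every element of $D\cap X_p$ belongs to the real Breaker, whence $|D\cap X_p|\le kt\le(1-\eps)p|D|$. By Lemma~\ref{lem:chernoff}, the probability that some candidate satisfies this inequality is at most
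\[
 \sum_{t\ge1}N^{t-1}e^{-\eps^2pbt/2}\le\sum_{t\ge1}N^{-4t-1}\le N^{-3}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
Condition on $X_{p'}$. Then $X_p$ is a $q$-spread subset of $X_{p'}$ with $q=p/p'$. Apply Theorem~\ref{thm:main} to the board $X_{p'}$ with $b=b^*(X_{p'})+1$. With probability at least $1-N^{-3}$ we get $b^*(X_p)\le k-1$, which gives the stated inequality. For the last assertion, take $p'=1$ and let $\eps$ tend to $0$ slowly.
\end{proof}

We turn to sharp thresholds. The variance bound shows that a small increase of $p$ makes Maker likely to beat a bias slightly below $k$. Theorem~\ref{thm:main} then converts a further small increase of $p$ into the missing bias.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $f(Y)=\min\{b^*(Y),k\}$ and $\varphi(u)=\E f(X_u)$. Adding an element $x$ to the board cannot hurt Maker. It raises the critical bias by at most $1$, since Breaker can claim $x$ in his first move. So $0\le D_xf\le1$, and Lemma~\ref{lem:variance} applies.

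As $0\le\varphi\le k$, there is $u\in[p,(1+\eps/3)p]$ with $\varphi'(u)\le3k/(\eps p)$. For this $u$ we have $\Var f(X_u)\le4k/\eps$. By assumption and monotonicity, $f(X_u)=k$ with probability at least $\eps$. Therefore $\eps(k-\varphi(u))^2\le4k/\eps$, that is, $k-\varphi(u)\le2\sqrt k/\eps$. Markov's inequality, applied to $k-f(X_u)\ge0$, now gives
\begin{equation}\label{eq:low}
 \Prob\big[f(X_u)\le(1-\eps/12)k\big]\le\frac{24}{\eps^2\sqrt k}.
\end{equation}

Let $p'=(1+\eps)p$, and generate $X_u$ from $X_{p'}$ by keeping each element with probability $q=u/p'\le1-\eps/3$. Condition on an outcome of $X_{p'}$ on which Breaker wins with bias $k$. Apply Theorem~\ref{thm:main} with $\eps/6$ in place of $\eps$. With conditional probability at least $1/2$, Breaker wins on $X_u$ with a bias of at most
\[
 (1+\eps/6)(1-\eps/3)k+10800\,\eps^{-2}\ln^2N\le(1-\eps/12)k,
\]
where the inequality holds if $C$ is large enough. Comparing with \eqref{eq:low}, we see that Breaker wins on $X_{p'}$ with probability at most $48/(\eps^2\sqrt k)$. For large $C$ this is at most $\eps$.
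\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:games}]
On $K_n$, the critical bias is at most $(\sqrt{8/3}+o(1))\sqrt n$ for the triangle game \cite{GlS}. It is $O(n^{1/m(H)})$ for the $H$-game \cite{BL}, and $O(n^{2/(r+2)})$ for the $K_r$-factor game with $r\ge4$ \cite{LN}. All three upper bounds now follow from Corollary~\ref{cor:monotone} with $p'=1$.

For the lower bounds we use Theorem~\ref{thm:budget}. As observed in \cite{LNR}, the triangle strategy of \cite{CE} also works in the budget game. Maker claims edges at a fixed vertex for as long as she can, and then joins two of its neighbors. If this is impossible when she has $d$ edges, then $n-1-d+\binom d2\le b(d+1)$, which forces $b\ge(\sqrt2-o(1))\sqrt n$. This proves $(i)$.

It is also shown in \cite{LNR} that Maker, moving first, wins the budget $H$-game with some bias $\Omega(n^{1/m(H)})$. Halving the bias lets her move second. By symmetry she may assume that her first edge is still free, and she counts Breaker's first move as part of his reply. This proves $(ii)$.
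\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:list} and tightness of Theorem~\ref{thm:follow}}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Give a listed set the weight $0$ if Maker owns one of its elements. Otherwise give it the weight $2^{(j-L/2)/b}$, where $j$ is the number of its elements owned by Breaker. Let $\Phi$ be the total weight, and let $w(x)$ be the total weight of the listed sets containing $x$. Maker always claims a free element $x$ that maximizes $w(x)$, which lowers $\Phi$ by $w(x)$.

Suppose that Breaker replies with a set $Y$. The weight of a listed set that meets $Y$ in $c\le b$ elements is multiplied by $2^{c/b}\le1+c/b$. So $\Phi$ rises by at most $\sum_{y\in Y}w(y)/b\le w(x)$, with $w$ evaluated before Maker's move. Each set has weight at most $2$ when it is added. Hence $\Phi\le2\ell$ throughout the game. A listed set owned entirely by Breaker would have weight $2^{L/(2b)}>2\ell$, so Maker ends up with an element of every listed set.
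\end{proof}

Finally, we show that the term $\ln^2N$ in Theorem~\ref{thm:follow} cannot be replaced by $o(\ln^2N)$. In the example below, $q=1/10$ and $qb=k/2$.

\begin{proposition}\label{prop:tight}
Let $k=\lfloor10^{-4}\ln^2N\rfloor$. There is a strategy $\tau$ with bias $b=5k$ on a board $X$ of size $N$ such that \aas Breaker cannot follow $\tau$ on $X_{1/10}$ with bias $k$.
\end{proposition}

\begin{proof}
Partition $X$ into sets $P,A,A'$ with $|P|=n_0=\lfloor N^{1/4}\rfloor$ and $|A|,|A'|\ge N/3$. Put $w=\lceil1000k^2/\ln N\rceil$ and $n_t=n_0-tw$, and let $T$ be the largest $t$ with $n_t\ge N^{1/8}$.

We choose $\tau$ at random. To each sequence $h$ of $t\le T$ distinct elements of $A$ we assign a \emph{pool} $P(h)\subseteq P$ of size $n_t$, starting from $P(\emptyset)=P$. For $x\in A$, the pool $P(h,x)$ is obtained from $P(h)$ by discarding a uniformly random set of $w$ elements. For $x\in A'$, the reply $B(h,x)$ is a uniformly random subset of $P(h)$ of size $5k$. These choices are independent, and all other replies are empty.

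Asymptotically almost surely, $R=X_{1/10}$ contains at least a $1/15$-fraction of each of $P$, $A$ and $A'$. Fix such an $R$. Consider a sequence $h$ as above and a set $Z\subseteq P(h)$ of density $\rho=|Z|/|P(h)|\ge1/20$. Call an element $x$ not in $h$ \emph{suitable} for $(h,Z)$ in the following two cases.
\begin{itemize}
\item $\rho\le1/2$, $h$ has length less than $T$, $x\in A$, and at most $\rho w-2k$ elements of $Z$ are discarded in passing to $P(h,x)$.
\item $\rho>1/2$, $x\in A'$, and $|B(h,x)\cap Z|>k$.
\end{itemize}
In each case, given $P(h)$, the elements of the relevant set are suitable independently, each with probability at least $N^{-1/4}$. In the second case the probability is at least $3/8$, as $|B(h,x)\cap Z|\le5k$ has mean at least $5k/2$. In the first case, let $j=\lfloor\rho w\rfloor-2k$. Since $w^2=o(|P(h)|)$, exactly $j$ elements of $Z$ are discarded with probability
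\[
 (1+o(1))\binom wj\rho^j(1-\rho)^{w-j}
 \ge\frac{1}{2(w+1)}\exp\left(-\frac{(\rho w-j)^2}{w\rho(1-\rho)}\right)
 \ge\frac{e^{-225k^2/w}}{2(w+1)}\ge N^{-1/4}.
\]
The first inequality is the standard entropy bound for a binomial point probability, with the relative entropy bounded by the $\chi^2$-divergence.

There are only $e^{O(N^{1/4}\ln N)}$ pairs $(h,Z)$. By Lemma~\ref{lem:chernoff} and the union bound, \aas every pair falling under one of the two cases has at least $\sqrt N$ suitable elements in $R$. Fewer than $\sqrt N$ elements are claimed in $T+1$ rounds, so some suitable element is always free.

In each round, Maker takes $Z$ to be the set of free elements of $R$ in the current pool, and claims a suitable element. Let $\rho_t$ be the density of $Z$ before her move number $t+1$. Then $\rho_0\ge1/20$. While $\rho_t\le1/2$ and $t<T$, we have
\[
 \rho_{t+1}n_{t+1}\ge\rho_tn_t-(\rho_tw-2k)-k=\rho_tn_{t+1}+k .
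\]
On the other hand, for large $N$,
\[
 \sum_{t=1}^T\frac{k}{n_t}\ge\frac kw\ln\frac{n_0}{n_T}\ge\frac{\ln^2N}{9000k}>1 .
\]
Hence $\rho_t>1/2$ for some $t\le T$. Maker's next move then creates a reply containing more than $k$ free elements of $R$, and Breaker fails to follow $\tau$. All this holds \aas over the joint choice of $\tau$ and $R$. By averaging, it holds \aas over $R$ for some fixed $\tau$.
\end{proof}

\end{document}
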